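# Junction of an elastic plate and a beam at large rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional nonlinear elasticity in a body made of a plate of thickness $\varepsilon$ and a perpendicular beam of radius $r$ welded to it. The energy is scaled so that both parts bend with rotations of order one; for a single material this means $r\sim\varepsilon^{3/4}$. We determine the $\Gamma$-limit. It couples a Kirchhoff plate to a Kirchhoff rod, but its junction conditions are not decided at the junction. If the clamped part of the rim of the plate is seen from the foot of the beam under an angle larger than $\pi$, there are six conditions and the beam is built in. If the angle is smaller than $\pi$, only three survive: the weld becomes a ball joint and transmits no moment, although every limit plate is of class $C^1$.

**Contents**

1. Introduction
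2. The result
3. The compactness and the lower bound
4. The constraints that survive at the junction
5. The tools for building isometries
6. The rotation of the foot
7. The recovery sequences and proof of Corollary 1
8. Appendix: proof of Proposition 1

## 1 Introduction

Let $\omega^a\subset\mathbb R^2$ be a bounded Lipschitz domain of area $1$, centred at the origin and referred to its principal axes. Let $\omega^b$ be a bounded convex open set containing the origin. For small $\varepsilon$ and $r=r^\varepsilon$, the body $\Omega^\varepsilon$ consists of the beam $\Omega^{a\varepsilon}=r\omega^a\times(0,1)$, the plate $\Omega^{b\varepsilon}=\omega^b\times(-\varepsilon,0)$, and the foot $J^\varepsilon=r\omega^a\times\{0\}$ along which they are welded. The energy of a deformation $Y\in H^1(\Omega^\varepsilon;\mathbb R^3)$ is

$$\mathcal E^\varepsilon(Y)=\frac1{r^4}\Big(\int_{\Omega^{a\varepsilon}}W^a(\nabla Y)\,dx+k^\varepsilon\int_{\Omega^{b\varepsilon}}W^b(\nabla Y)\,dx\Big).$$

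We make the following assumptions.

- The densities $W^a,W^b$ are continuous and frame indifferent. They vanish on $SO(3)$, are of class $C^2$ near it, and are bounded below by $c\operatorname{dist}^2(\cdot,SO(3))$.
- Admissible deformations satisfy $Y(x)=x$ on $\Gamma\times(-\varepsilon,0)$, where $\Gamma=\partial\omega^b\cap\{x_1>\zeta\}$ is not empty and $\zeta\neq0$. The rest of the boundary is free. The case $\Gamma=\partial\omega^b$ is allowed.
- For some $\gamma\in(0,1)$,
$$k^\varepsilon\frac{\varepsilon^3}{r^4}\to q\in(0,\infty),\qquad \varepsilon|\log\varepsilon|^{1/2}\ll r\le\varepsilon^\gamma.\tag{1}$$

The first condition in (1) says that the two bending stiffnesses are comparable. The second follows from it when $k^\varepsilon=1$.

Our purpose is to find which junction conditions remain as $\varepsilon\to0$. Limit plates are $H^2$ isometric immersions, and these have a continuous tangent frame. One therefore expects the beam to share both its position and its frame with the plate. We prove that this holds if $\zeta<0$. If $\zeta>0$, the two frames are completely independent.

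Informally, the ball joint is made of about $|\log\varepsilon|$ nested pleats in the plate, each tilting the next by an angle of order $1/|\log\varepsilon|$. Rotations about the normal arise as commutators of tilts. To remove the stretching from a pleat one introduces conical points, which cost a factor $|\log\varepsilon|$. A crude count thus gives a price of order one for the whole rotation, and the main point is to design a pleat that makes this price arbitrarily small. The construction needs some spare length in every direction. This is unavailable when a chord through the foot has both ends clamped.

General accounts of junction problems are [6], [15]. Our starting point is the work of Gaudiello, Monneau, Mossino, Murat and Sili [12], who obtained six junction conditions for this geometry in linearized elasticity. Nonlinear plate–rod junctions are treated in [13], by Blanchard and Griso [2], [3] up to the von Kármán level, where rotations are still infinitesimal, and by Ferreira and Zappale [10] at the membrane level. Finite rotations are treated in [11] for one plate, in [18] for one rod and in [24] for several rods. We know of no earlier derivation for a plate and a rod in this regime.

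We use several known ideas. Corrugations are due to Nash [21], and we take them in the form of [16]. The folding of acute triangles is adapted from Burago and Zalgaller [5]. Conti and Maggi [9] estimate the energy of a sheet by folding it and then rounding the folds; our rounding is different and is iterated. Liu and Malý [17] insert cones repeatedly to obtain $W^{2,p}$ bounds with $p<2$. For the logarithmic cost of a cone, and for estimates along taut lines, see [4], [19], [8].

## 2 The result

### 2.1 The rescaled deformations

We write $x=(x',x_3)$ and identify $x'$ with $(x',0)$. Given $Y^\varepsilon$, we define on $\Omega^a=\omega^a\times(0,1)$ and $\Omega^b=\omega^b\times(-1,0)$

$$(y^{a\varepsilon},F^{a\varepsilon})(x)=(Y^\varepsilon,\nabla Y^\varepsilon)(rx',x_3),\qquad (y^{b\varepsilon},F^{b\varepsilon})(x)=(Y^\varepsilon,\nabla Y^\varepsilon)(x',\varepsilon x_3).$$

### 2.2 The limit spaces and the limit energy

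The limit configurations of the two parts form the sets

$$\mathcal Z^a=\{(y^a,R)\in H^2(0,1;\mathbb R^3)\times H^1(0,1;SO(3)):\ (y^a)'=Re_3\},$$
$$\mathcal Z^b=\{y^b\in H^2(\omega^b;\mathbb R^3):\ (\nabla y^b)^T\nabla y^b=I,\ \ y^b(x')=x'\text{ for }x_1>\zeta\}.$$

The frame of $y^b$ is $R^b=(\nabla y^b|n)$, where $n=\partial_1y^b\times\partial_2y^b$. It is continuous in $\omega^b$; see (S) in Section 3. With $z=(y^a,R,y^b)$, put

$$\mathcal Z_{\rm ball}=\{z\in\mathcal Z^a\times\mathcal Z^b:\ y^a(0)=y^b(0)\},\qquad \mathcal Z_{\rm rigid}=\{z\in\mathcal Z_{\rm ball}:\ R(0)=R^b(0)\}.$$

We write $Y^\varepsilon\to z$ if $(y^{a\varepsilon},F^{a\varepsilon})\to(y^a,R)$ and $(y^{b\varepsilon},F^{b\varepsilon})\to(y^b,R^b)$ in $H^1\times L^2$.

Let $Q_3^a,Q_3^b$ be the Hessian forms of $W^a,W^b$ at $I$. For a skew $3\times3$ matrix $A$, and a $2\times2$ matrix $B$ bordered with zeros, set

$$Q^a(A)=\min_{\varphi\in H^1(\omega^a;\mathbb R^3)}\int_{\omega^a}Q_3^a(\partial_1\varphi|\partial_2\varphi|Ax')\,dx',\qquad Q^b(B)=\min_{b\in\mathbb R^3}Q_3^b(B+b\otimes e_3).$$

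The limit energy is

$$\mathcal E(z)=\mathcal E^a+q\,\mathcal E^b,\qquad \mathcal E^a=\frac12\int_0^1Q^a(R^TR')\,dx_3,\qquad \mathcal E^b=\frac1{24}\int_{\omega^b}Q^b\big((\nabla y^b)^T\nabla n\big)\,dx'.$$

### 2.3 The main result

**Theorem 1.** *Assume (1). Let $\mathcal Z=\mathcal Z_{\rm rigid}$ if $\zeta<0$, and $\mathcal Z=\mathcal Z_{\rm ball}$ if $\zeta>0$.*

*1) Every admissible sequence with $\mathcal E^\varepsilon(Y^\varepsilon)\le C$ has a subsequence converging to some $z\in\mathcal Z$, and $\liminf\mathcal E^\varepsilon(Y^\varepsilon)\ge\mathcal E(z)$ along it.*

*2) For every $z\in\mathcal Z$ there are admissible $Y^\varepsilon\to z$ with $\mathcal E^\varepsilon(Y^\varepsilon)\to\mathcal E(z)$.*

The ball joint comes from the following statement about the plate alone.

**Theorem 2.** *Let $\zeta>0$, $y^b\in\mathcal Z^b$, $R_0\in SO(3)$ and $\gamma\in(0,1)$. There are $y^\varepsilon\in C^\infty(\overline{\omega^b};\mathbb R^3)$, equal to the identity for $x_1>\zeta$, such that, with $S^\varepsilon=(\nabla y^\varepsilon)^T\nabla y^\varepsilon-I$,*

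$$\|y^\varepsilon-y^b\|_{H^2}+\varepsilon^{-1}\|S^\varepsilon\|_{L^2}+\|S^\varepsilon\|_{L^\infty}+\varepsilon\|\nabla^2y^\varepsilon\|_{L^\infty}\to0,\tag{2}$$

*and $y^\varepsilon$ is a rigid motion on $\{|x'|<\varepsilon^\gamma\}$ whose rotation tends to $R_0$.*

**Remark 1.** The frames of isometric immersions that are bounded in $H^2$ are locally equicontinuous [20]. Hence $\mathcal Z_{\rm rigid}$ is weakly closed, and the rigid model is well posed for $\zeta>0$ too. The loss of three conditions cannot be detected within Kirchhoff's theory.

**Remark 2.** If $\zeta<0$, the limit plate is undeformed near the origin, so the six conditions read $y^a(0)=0$ and $R(0)=I$. We do not treat $\zeta=0$. As in [11], [18], self-contact is ignored. The result concerns energies and global minimizers, and our construction converges very slowly.

### 2.4 Back to the loaded structure

Take $f^a\in L^2(\Omega^a;\mathbb R^3)$ and $f^b\in L^2(\Omega^b;\mathbb R^3)$. Let

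$$\mathcal L^\varepsilon(Y^\varepsilon)=\int_{\Omega^a}f^a\cdot y^{a\varepsilon}+\int_{\Omega^b}f^b\cdot y^{b\varepsilon},$$

and define $\mathcal L(z)$ likewise. This corresponds to body forces of order $r^2$ in the beam and $r^4/\varepsilon$ in the plate.

**Corollary 1.** *Under the assumptions of Theorem 1, $\inf(\mathcal E^\varepsilon-\mathcal L^\varepsilon)\to\min_{\mathcal Z}(\mathcal E-\mathcal L)$. Deformations that minimize up to $o(1)$ converge, along subsequences, to minimizers of the limit problem.*

For instance, let $f^b=0$ and $f^a=te$, with $|e|=1$ and $t>0$. If $\zeta<0$, the limit beam deflects by $O(t)$. If $\zeta>0$, it is straight and points in the direction $e$, however small $t$ is.

## 3 The compactness and the lower bound

We use four known results.

**(R)** [11, Theorem 3.1] For a bounded Lipschitz domain $\Omega\subset\mathbb R^3$ and $Y\in H^1(\Omega;\mathbb R^3)$, there is $R\in SO(3)$ with $\int|\nabla Y-R|^2\le C\int\operatorname{dist}^2(\nabla Y,SO(3))$. The constant is invariant under translations and dilations of $\Omega$.

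**(B)** [18] If $r^{-4}\int_{\Omega^{a\varepsilon}}W^a(\nabla Y^\varepsilon)$ is bounded then, up to translations and a subsequence, $(y^{a\varepsilon},F^{a\varepsilon})$ converges in $H^1\times L^2$ to an element of $\mathcal Z^a$. The lower limit of these energies is at least $\mathcal E^a$.

**(P)** [11, Theorems 4.1 and 6.1] If $\varepsilon^{-3}\int_{\Omega^{b\varepsilon}}W^b(\nabla Y^\varepsilon)$ is bounded then, up to translations and a subsequence, $(y^{b\varepsilon},F^{b\varepsilon})$ converges in $H^1\times L^2$ to an $H^2$ isometric immersion and its frame. The lower limit of these energies is at least $\mathcal E^b$.

**(S)** [14], [22], [20] An $H^2$ isometric immersion $y$ of a bounded convex planar domain is of class $C^1$ inside it. Each point either has a neighbourhood on which $\nabla y$ is constant, or lies on a chord of the domain along which $\nabla y$ is constant.

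Let $\mathcal E^\varepsilon(Y^\varepsilon)\le C$. Because of the clamping, no translation is needed in (P), and $y^b(x')=x'$ on $\Gamma$. Being $1$-Lipschitz, $y^b$ is the identity on every chord with both ends in $\Gamma$. Hence $y^b\in\mathcal Z^b$. Section 4.1 shows that no translation is needed in (B) either. Part 1 of Theorem 1 therefore reduces to the junction conditions.

## 4 The constraints that survive at the junction

### 4.1 Proof of $y^a(0)=y^b(0)$

Apply (R) on the cylinders $r\omega^a\times(ir,(i+2)r)$, and let $R_i^\varepsilon$ be the rotations obtained. Comparing them on the overlaps gives $\sum_i|R^\varepsilon_{i+1}-R^\varepsilon_i|^2\le Cr$. Thus $|R_i^\varepsilon-R_0^\varepsilon|^2\le Cir$, and so $R_0^\varepsilon\to R(0)$.

Let $c^\varepsilon$ be the mean of $Y^\varepsilon$ on $J^\varepsilon$. By the trace inequality on the first cylinder, the mean of $|Y^\varepsilon-c^\varepsilon-R_0^\varepsilon x'|^2$ on $J^\varepsilon$ is at most $Cr^3$.

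Let $\bar y^\varepsilon(x')$ and $m^\varepsilon(x')$ be the averages of $Y^\varepsilon$ and of $\operatorname{dist}(\nabla Y^\varepsilon,SO(3))$ across the thickness of the plate. Then $\|m^\varepsilon\|_{L^2}\le C\varepsilon$, and $|\partial_e\bar y^\varepsilon|\le1+m^\varepsilon$ for unit vectors $e$. The mean of $|\bar y^\varepsilon-Y^\varepsilon(\cdot,0)|^2$ on $r\omega^a$ is at most $C\varepsilon^2(1+\varepsilon^2/r^2)$. Therefore

$$\frac1{r^2}\int_{r\omega^a}|\bar y^\varepsilon-c^\varepsilon-R_0^\varepsilon x'|\,dx'=o(r).\tag{3}$$

The mean of $|\nabla\bar y^\varepsilon|$ on a disc $B_t$ centred at $0$ is bounded uniformly for $t\ge r$. By Poincaré's inequality on dyadic discs, the means of $\bar y^\varepsilon$ on $r\omega^a$ and on $B_t$ differ by at most $Ct$. Letting $\varepsilon\to0$ and then $t\to0$, we get $c^\varepsilon\to y^b(0)$. Hence $y^{a\varepsilon}$ converges without translation, and $y^a(0)=y^b(0)$.

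### 4.2 Proof of $R(0)=I$ when $\zeta<0$

There is an arc $\mathcal A$ of directions around $e_2$ such that, for small $r$, every chord of $\omega^b$ that meets $r\omega^a$ and has direction $e\in\mathcal A$ has both ends in $\Gamma$. On almost every such chord, $(x'-\bar y^\varepsilon)\cdot e$ vanishes at both ends and has derivative at least $-m^\varepsilon$. Its modulus is thus bounded by the integral of $m^\varepsilon$ over the chord. Integrating in $e$ and averaging in $x'$, we find

$$\frac1{r^2}\int_{r\omega^a}\int_{\mathcal A}|(x'-\bar y^\varepsilon)\cdot e|\,de\,dx'\le C\int_{\omega^b}\frac{m^\varepsilon(x')}{r+|x'|}\,dx'\le C\varepsilon|\log r|^{1/2}=o(r).$$

Together with (3), this shows that the upper left $2\times2$ block of $R_0^\varepsilon$ tends to the identity. Hence $R(0)=I=R^b(0)$.

## 5 The tools for building isometries

In Sections 5, 6 and 8, $x$ is a point of $\mathbb R^2$ and $x^\perp=(-x_2,x_1)$. We write $A\asymp B$ for $cB\le A\le CB$. Estimates for $\nabla^j$ are needed only for $j\le5$.

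### 5.1 The von Kármán form of the constraint

The *defect* of a Lipschitz map $P=(u,v)$ with values in $\mathbb R^2\times\mathbb R$ is

$$D=D(P)=-\nabla u-\nabla u^T-\nabla v\otimes\nabla v.$$

We call $P$ *exact* if $D=0$. If $D\ge0$, its eigenvalues are denoted $\lambda^2\le\Lambda^2$. We have

$$D(u-w\nabla v+z,\ v+w)=D(u,v)+2w\nabla^2v-\nabla w\otimes\nabla w-\nabla z-\nabla z^T.\tag{4}$$

In particular, subtracting $(\nabla\Phi,0)$ adds $2\nabla^2\Phi$ to $D$. Expressing $\nabla^2u$ through the derivatives of $\operatorname{sym}\nabla u$ gives

$$\partial_{ij}u=-\partial_{ij}v\,\nabla v\qquad\text{if $P$ is exact.}\tag{5}$$

A *motion* is a composition of additions of maps $(b+\omega x^\perp,b')$ and of tilts

$$T_\xi P=\big(u-v\xi-\tfrac12(\xi\cdot x)\xi,\ v+\xi\cdot x\big).$$

Motions preserve $D$ and $\nabla^2v$. The exact affine maps are the images of $0$ under motions. One computes

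$$T_\xi T_{\xi'}P=T_{\xi+\xi'}P+\big(\tfrac12\det(\xi,\xi')\,x^\perp,0\big).\tag{6}$$

We also use rotations of the plane and the *scalings* $P\mapsto(t^2\rho\,u(x/\rho),\,t\rho\,v(x/\rho))$, which multiply $D$ by $t^2$. All these operations commute with gluing by partitions of unity.

The next lemma is a version of the classical midpoint correspondence between isometric surfaces and infinitesimal bendings; see [23]. It needs no smallness assumption.

**Lemma 1.** *Let $P$ be exact on a convex open set. Then $\Xi=x-u/2$ satisfies $|\Xi(x)-\Xi(\tilde x)|\ge|x-\tilde x|$, and $\mathcal I[P]=(x+u/2,v)\circ\Xi^{-1}$ is an isometric immersion. For $1\le p\le2$,*
$$\|\nabla^2\mathcal I[P]\|_{L^p}\le C(\operatorname{Lip}P)\,\|\nabla^2v\|_{L^p}.$$
*Every rotation without the eigenvalue $-1$ is the frame of $\mathcal I[P]$ for some exact linear $P$.*

*Proof.* The first claim follows from $\operatorname{sym}\nabla u\le0$. The second follows from
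$$|dx+du/2|^2+dv^2-|dx-du/2|^2=2\,dx\cdot du+dv^2=0.$$
The estimate follows from (5) and the chain rule for the bi-Lipschitz map $\Xi$.

Write the first two columns of the rotation as a $2\times2$ block $F'$ above a row $F_3$. Then $I+F'$ is invertible, and we take $P(x)=((F'-I)X,F_3X)$ with $X=2(I+F')^{-1}x$. ∎

### 5.2 Tame maps

An absolute constant $\beta\in(0,1/10]$ is fixed in the Appendix. Let $a$ (an amplitude) and $d$ (a length) be positive locally Lipschitz weights with $d+|\nabla d|+d|\nabla a|/a\le K$.

We call $P$ *$K$-tame* if $D$ is smooth and nonnegative and if, on $U=\{D\ne0\}$, $P$ is smooth and satisfies:

- **(T1)** $0<\lambda\le Ka$, and $d^j|\nabla^jD|\le Ka^\beta\lambda^{2-\beta}$ for $j=0,1,2$.
- **(T2)** $d^{j-1}|\nabla^jv|\le Ka$ for $j=2,3,4$.
- **(T3)** At each point there is a unit vector $e$ with $d\,|\nabla^2v\,e|\le K\lambda$ and $\operatorname{tr}D\le K\,De\cdot e$.

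We take $K\ge2$, so that (T3) is automatic where $d|\nabla^2v|\le K\lambda$. The three conditions persist when $d$ is decreased. The *mass* of $P$ is

$$\mathcal M=\int_U\big(|\nabla^2v|^2+a^{3/2}\lambda^{1/2}d^{-2}\big)\,dx.$$

Motions preserve tameness and mass. A scaling, with weights $ta$ and $\rho d$, preserves (T1)–(T3) and multiplies the mass by $t^2$.

**Proposition 1.** *Let $O'\Subset O$ be bounded convex open sets, let $P\in C^\infty(\overline O)$ be $K$-tame, and let $3/2\le p<2$. There is an exact map $P^*=(u^*,v^*)$ on $O$, equal to $P$ outside $U$, with*

$$\operatorname{Lip}P^*\le C,\qquad \int_{O'}|\nabla^2(v^*-v)|^p\le\frac{C}{2-p}\,\mathcal M^{p/2}.$$

*The constant depends only on $K$, $O$, $O'$ and a bound for $\operatorname{Lip}P$.*

The proof is in the Appendix. Note that the curvature of the part where $P$ is already exact does not enter $\mathcal M$.

### 5.3 Ruled strips and necks

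**Lemma 2.** *Let $g\in C^\infty([-1,1])$ be constant near each endpoint. Let $X(x_1,s)$ be smooth and affine in $x_1$, with $\partial_sX>0$ for $x_1$ in some interval. Put $f(s)=-\int_{-1}^s\partial_1X\,dg$. For those $x_1$, the map*

$$P[X]=T_{g(-1)e_2}0+\int_{-1}^1\big(x_2-X(x_1,s)\big)_+\,(-f,-g,1)(s)\,dg(s)$$

*is smooth and exact. It is affine on each side of the strip $X(x_1,-1)\le x_2\le X(x_1,1)$.*

*Proof.* Differentiate under the integral. On the ruling $x_2=X(x_1,s)$ one finds

$$\nabla v=(f,g)(s),\qquad \nabla u=-\begin{pmatrix}f^2/2&\int_{-1}^sf\,dg\\ \int_{-1}^sg\,df&g^2/2\end{pmatrix}.\tag{7}$$

The same formulas hold below and above the strip with $s=-1$ and $s=1$. They give $D=0$. ∎

From now on $\kappa$ is a small parameter. Suppose that $X^1$ and $X^2$ agree at $x_1=0$, are $O(\kappa)$ with their derivatives, and satisfy $\partial_sX^i\ge c\kappa$ near $x_1=0$. Rescaling $x$ and $P$ by $\kappa$ shows that, for $|x|\le C\kappa$,

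$$|\nabla^jP[X^i]|\le C\kappa^{1-j},\qquad|\nabla^j(P[X^1]-P[X^2])|\le C\kappa^{2-j}.\tag{8}$$

Let $\psi$ be the smooth convex function with $\psi=0$ for $t\le-1$, $\psi(t)=t$ for $t\ge1$, and $\psi''$ proportional to $e^{-1/(1-t^2)}$ in between. Then $\psi(t)-\psi(-t)=t$. Put $\vartheta=\psi-t\psi'$. This function vanishes outside $(-1,1)$ and equals $\int_{|t|}^1s\psi''\,ds$ inside. On $[-1,1]$, for every $\iota>0$ and $j\ge2$,

$$|\psi^{(j)}|\le C\min(\psi,\psi',1-\psi',\vartheta)^{1-\iota},\qquad\psi'\le C\psi^{1-\iota},\qquad\vartheta\le C\psi''.\tag{9}$$

The smoothed maximum $\max_\delta(F_1,F_2)=F_1+\delta\psi((F_2-F_1)/\delta)$ has Hessian

$$(1-\psi')\nabla^2F_1+\psi'\nabla^2F_2+\delta^{-1}\psi''\,\big(\nabla(F_2-F_1)\big)^{\otimes2}.\tag{10}$$

We fix

$$\nu=\beta/4,\qquad\alpha=\beta^2/1000,\qquad\sigma=\kappa^{1+\nu}.$$

For $0<\theta\le1/100$ and $|x_2|\le10$, let

$$\varrho=(\kappa^2+x_2^2)^{1/2},\qquad\tau=\theta\varrho^{1+\alpha},\qquad\mathcal N=\tau\,\psi(x_1/\tau).$$

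The *neck* is $\{|x_1|<\tau\}$ and its *core* is $\{|x_1|\le\tau/2\}$. The gradient of $\mathcal N$ is $0$ on the left of the neck and $e_1$ on its right. With $t=x_1/\tau$,

$$\nabla^2\mathcal N=\tau^{-1}\psi''(t)\,(e_1-t\tau'e_2)^{\otimes2}+\vartheta(t)\,\tau''\,e_2\otimes e_2.$$

Here $|\tau'|\le1/10$ and $\tau''\ge\alpha\theta\varrho^{\alpha-1}$. Hence, with constants depending on $\theta$,

$$\nabla^2\mathcal N\ge c\,\vartheta\varrho^{\alpha-1}I,\qquad\varrho^j|\nabla^{2+j}\mathcal N|\le C\vartheta^{1-\beta/2}\varrho^{-1-3\alpha}\quad(j\le2),\tag{11}$$

$$\operatorname{tr}\nabla^2\mathcal N\le C\,\nabla^2\mathcal N e\cdot e\qquad\text{if }|e|=1,\ |e-e_1|\le1/2.\tag{12}$$

Since $\varrho\ge\kappa$ and $\nu\beta/2=125\alpha$, we also have

$$\sigma\varrho^{-1-30\alpha}\le C(\sigma\varrho^{3\alpha-1})^{1-\beta/2},\qquad\sigma\varrho^{-1-30\alpha}\le\kappa^{\nu/2}.\tag{13}$$

Thus $\sigma\nabla^2\mathcal N$ satisfies (T1) with $a=1$ and $d=\varrho$.

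Necks are useful for the following reason. A strip of width $\kappa$ and curvature $1/\kappa$ along the $x_1$-axis meets the neck in an area $O(\kappa^{2+\alpha})$. Its contribution to the mass there is only $O(\kappa^\alpha)$.

## 6 The rotation of the foot

### 6.1 The elementary tilt

Let $P_\mu=(-\mu x/2,0)$, which has defect $\mu I$.

**Lemma 3.** *There is an absolute constant $K$ such that, for small $\kappa$ and $\mu=\kappa^{\nu+2\alpha}$, some $P\in C^\infty(\mathbb R^2)$ has the following properties.*

*(i) $P=P_\mu$ for $|x|\ge7$.*

*(ii) $P=T_\xi P_\mu+(b+\omega x^\perp,b')$ for $|x|\le2\kappa^2$, with $1\le|\xi|\le2$ and $|\omega|\le1$.*

*(iii) On $\{\kappa^2<|x|<8\}$, $P$ is $K$-tame with mass at most $K\kappa^\alpha$. The weights are $a=1$ and $d=|x|/2$ near both boundary circles.*

*Proof.* **Step 1: a thin pleat.** Take an even $g\in C_c^\infty(-1,1)$ with $g=1$ on $[-1/4,1/4]$ and $\int g=0$. Put $N=C_1\mu^{-1/2}$, where $C_1$ is a large constant fixed in Step 5, and $\delta=\kappa^2e^{-2N}$. For small $\kappa$ we have $\kappa\le N^{-2}$.

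Let $P^-=P[X^-]$ for $-1\le x_1\le1/2$, where

$$X^-(x_1,s)=\kappa(1+x_1)s-x_1\,\delta\sinh(Ns).$$

Let $P^+=P[X^+]$ be its mirror image, with $X^+(x_1,s)=X^-(-x_1,s)$. The function $f$ in (7) is $O(\kappa)$ with its derivatives. The term in $\delta$ spreads the apex of the conical pleat over $N$ scales.

**Step 2: closing the tips.** Put $d_\mp=(\delta^2+|x\pm e_1|^2)^{1/2}$ and $t_\mp=(1\pm x_1)/d_\mp$. We treat the left tip. Define

$$\Sigma=\{0\le t_-\le\tfrac12,\ x_1\le\tfrac12\},\qquad \bar g=g\big(N^{-1}\log(d_-/\delta)\big),\qquad P^\circ=P^-(-e_1)+\big(0,-\tfrac12\bar g^2x_2,\ \bar gx_2\big).$$

On $\Sigma$ we have $d_-\asymp\delta+|x_2|$. At points of $\Sigma$ in the strip, the equation $x_2=X^-(x_1,s)$ therefore gives $\delta\cosh(Ns)\asymp d_-$. Implicit differentiation then gives $|\nabla^js|\le CN^{-1}d_-^{-j}$ for $j\ge1$. Outside the strip, $d_-\ge c\delta e^N$. Since $g$ is even, it follows that

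$$\partial_2v^-=\bar g+O(1/N)\qquad\text{on all of }\Sigma.$$

Fix $d_0\ge\delta$, and let $g_0$ be the value of $\bar g$ at $d_-=d_0$. Apply $T_{-g_0e_2}$ to $P^-$ and to $P^\circ$, and subtract their common value at $-e_1$. We claim that, where $d_-\asymp d_0$, both resulting maps satisfy

$$|\nabla^jv|\le CN^{-1}d_0^{1-j},\qquad|\nabla^ju|\le CN^{-2}d_0^{1-j}\qquad(j\ge0),\tag{14}$$

the first on $\Sigma$ and the second everywhere.

For $P^\circ$ this is immediate, since $\bar g$ is replaced by $\bar g-g_0$. For $P^-$, (7) gives $\partial_2v=g-g_0$ and $\partial_2u_2=-\frac12(g-g_0)^2$, and all other first derivatives are $O(\kappa)$. Moreover $|g-g_0|\le C(1+|\log(d_-/d_0)|)/N$ on $\Sigma$. This proves (14) for $j=1$. For $j=0$, integrate from $-e_1$ vertically and then horizontally. For $j\ge2$, use the bounds on $s$ and (5).

With a cut-off function of $t_-$, glue $P^\circ$, used for $t_-\le1/8$, to $P^-$, used for $t_-\ge1/4$. The result $\hat P^-$ is exact for $t_-\ge1/4$. By (14), for $t_-\le1/2$,

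$$d_-^j|\nabla^jD(\hat P^-)|\le CN^{-2}\quad(j\ge0),\qquad d_-^{j-1}|\nabla^j\hat v^-|\le CN^{-1}\quad(j\ge2).\tag{15}$$

The constants do not depend on $C_1$. Define $\hat P^+$ by symmetry.

**Step 3: joining the halves.** We use the neck with $\theta=1/100$. In its part with $|x|\le3$, $\hat P^\pm=P^\pm$. The difference $P^+-P^-$ vanishes there for $x_2\le-2\kappa$ and obeys (8) for $|x_2|\le2\kappa$. For $x_2\ge2\kappa$, Lemma 2 and $\int g=0$ give

$$P^+-P^-=\kappa\|g\|_{L^2}^2\,(x^\perp,0)+\text{an affine map with coefficients }O(\kappa^2).$$

Choose a smooth $\hat\varrho(x_2)\in[\varrho/2,\varrho]$, of the form $\kappa$ times a function of $x_2/\kappa$, equal to $|x_2|$ for $|x_2|\ge2\kappa$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. On $B_3$ put

$$\hat P=(1-\chi)\hat P^-+\chi\hat P^+,\qquad\chi=\chi\big(x_1/(\theta\kappa^\alpha\hat\varrho)\big).$$

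The transition lies in the core. For $x_2\ge2\kappa$, the term in $x^\perp$ contributes to the defect

$$2\kappa\|g\|_{L^2}^2\,\chi'\ \frac{x^\perp\otimes x^\perp}{\theta\kappa^\alpha x_2^2}\ \ge0.$$

Consequently, in the core,

$$D(\hat P)\ge-C\kappa^{2-\alpha}\varrho^{-1}I,\qquad\varrho^j|\nabla^jD(\hat P)|\le C\kappa^{1-3\alpha}\quad(j\le2),\tag{16}$$

$$\varrho^{j-1}|\nabla^j(\hat v-v^-)|\le C\kappa^{1-4\alpha}\quad(j\le4).\tag{17}$$

**Step 4: two convex potentials.** Let $F_\pm=d_\pm\phi(t_\pm)$, where $\phi(t)=\psi(1-4t)$. Each $F_\pm$ is the restriction to a plane of the function $F(Z)=|Z|\phi(Z_1/|Z|)$ on $\mathbb R^3$. On the unit sphere, with $t=Z_1$ and $\mathbf n=e_1-tZ$,

$$\tfrac12\nabla^2F^2=(\phi Z+\phi'\mathbf n)^{\otimes2}+\phi\phi''\,\mathbf n\otimes\mathbf n+\phi(\phi-t\phi')(I-Z\otimes Z).$$

We have $\phi-t\phi'=1$ for $t\le0$, and $\phi-t\phi'\ge\phi$ for $t\ge0$. So this matrix vanishes for $t\ge1/2$ and is positive definite for $t<1/2$. Near $t=1/2$ its least eigenvalue is at least $c\phi^4/\phi'^2$.

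Let $\upsilon$ be the least eigenvalue of the planar Hessian of $F_\pm^2$. By (9) and homogeneity,

$$d_\pm^j|\nabla^{2+j}F_\pm^2|\le C\upsilon^{1-\beta/2},\qquad\operatorname{tr}\nabla^2F_\pm^2\le C\,\nabla^2F_\pm^2\,e\cdot e\quad\text{for $e$ near $e_1$}.\tag{18}$$

For the second bound, note that the terms in $\mathbf n\otimes\mathbf n$ dominate as $t\to1/2$, while $\mathbf n\cdot e_1\to3/4$.

Put $\Psi=\frac1{400}\max_1(F_-^2+F_+^2,\ 100|x|^2-2000)$. This convex function equals $(F_-^2+F_+^2)/400$ on $B_4$, and $|x|^2/4-5$ outside $B_7$. It satisfies $\nabla^2\Psi\ge cI$ where $|x|\ge2$ or $\min t_\pm\le1/4$.

Next we alter $\mathcal N$ in the disc $|x|\le\tau(0)/20$, where $\hat P=P^-$ is affine. Let $l$ be the tangent affine function of $\mathcal N$ at $0$. In this disc,
$$c\kappa^{\alpha-1}|x|^2\le\mathcal N-l\le C\kappa^{-1-\alpha}|x|^2.$$
Hence

$$\tilde{\mathcal N}=\max\nolimits_{\kappa^{1+4\alpha}}\Big(\mathcal N,\ l+2\kappa^{1+4\alpha}+\frac{\mu}{4\sigma}|x|^2\Big)$$

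equals $\mathcal N$ near the boundary of the disc, and equals its second argument for $|x|\le2\kappa^2$. We extend it by $\mathcal N$. In the disc, (10) gives $\nabla^2\tilde{\mathcal N}\ge c\kappa^{2\alpha-1}I$ and $\kappa^j|\nabla^{2+j}\tilde{\mathcal N}|\le C\kappa^{-1-12\alpha}$ for $j\le2$. By (13), $\sigma\nabla^2\tilde{\mathcal N}$ still satisfies (T1).

**Step 5: conclusion.** Let $\chi_0\in C_c^\infty(B_3)$ equal $1$ on $B_2$, and set

$$P=\chi_0\big(\hat P-\sigma(\nabla\tilde{\mathcal N},0)\big)-\mu(\nabla\Psi,0),$$
$$d=\min(d_-,d_+,|x|/2),\qquad a=\min(1,\sqrt\mu+d_-,\sqrt\mu+d_+).$$

Property (i) is clear. Property (ii) follows from (7), with $\xi=(O(\kappa),1)$ and $\omega=O(\kappa)$.

Outside $B_2$, the first term of $P$ is $O(\kappa^{1-4\alpha})=o(\mu)$ in $C^4$. Thus $D\asymp\mu I$ there, and $P$ is tame.

In $B_2$ we have $D=D(\hat P)+2\sigma\nabla^2\tilde{\mathcal N}+2\mu\nabla^2\Psi$. For $C_1$ large and $\kappa$ small, (11), (15) and (16) give

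$$D\ge\sigma\nabla^2\tilde{\mathcal N}+\mu\nabla^2\Psi.$$

Now (T1) follows term by term from (13), (15), (16) and (18). Here we use $\mu\le a^2$, and in the core $\lambda^2\ge c\sigma$ and $\kappa^{1-3\alpha}\le\sigma^{1-\beta/2}$.

The set $U\cap B_2$ is contained in the union of the neck and $\{\min t_\pm<1/2\}$. So (T2) follows from (8), (15) and (17). Condition (T3) is automatic except where a strip meets the neck or the set $\{1/4<\min t_\pm<1/2\}$. There we take for $e$ the direction of the ruling, and use (12), (17) and (18).

It remains to bound the mass. Since $\log(1/\delta)\le CN$,

$$\int_U|\nabla^2v|^2\le C\kappa^\alpha+CN^{-2}\log(1/\delta)\le C\kappa^\alpha.$$

We have $\lambda^2\le C\mu$ near the tips and $\lambda^2\le C\kappa^{\nu/2}$ everywhere. The second part of the mass is therefore at most $C(\mu N+\mu^{1/4}+\kappa^{\nu/8}|\log\kappa|)\le C\kappa^\alpha$. ∎

### 6.2 Proof of Theorem 2

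By a diagonal argument, the pairs $(y^b,R_0)$ for which the theorem holds form a closed subset of $H^2\times SO(3)$. It suffices to treat a dense set of pairs.

**Step 1: preparing the plate.** Dilate $y=y^b$ slightly about a point of $\omega^b\cap\{x_1>\zeta\}$. If $y$ is not affine near $0$, then $0$ lies on a chord as in (S). Let $e$ be the unit normal of this chord, and let $s(x)$ be the truncation of $x\cdot e$ at $\pm s_0$. Replace $y$ by
$$y(x-s(x)e)+s(x)\,\partial_ey(0),$$
which inserts a flat band, and add a constant. For small $s_0$, this is an isometric immersion close to $y$ in $H^2$.

We may thus assume that $y$ is defined on a convex $\omega_1\Supset\omega^b$, is the identity for $x_1>\zeta_1$ with $0<\zeta_1<\zeta$, and equals an affine map $y_0$ near $0$. We may also assume that $R^b(0)^TR_0$ does not have the eigenvalue $-1$. Fix convex open sets $\omega^b\Subset O''\Subset O'\Subset O\Subset\omega_1$.

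The set $F=\{y=y_0\}$ is convex, because $y$ is $1$-Lipschitz. By (S), each point of $\partial F\cap\omega_1$ lies on a chord contained in $F$, hence in $\partial F$. So $\omega_1\setminus\operatorname{int}F$ is a disjoint union of caps $\omega_1\cap\{l_i\ge0\}$, with $l_i$ affine and $l_i(0)<0$. Only finitely many caps meet $\overline O$, since each of those contains a half-disc of fixed radius.

The connected set $\overline O\cap\{x_1\ge(\zeta_1+\zeta)/2\}$ does not meet $\partial F$. Either it lies in one cap, or it is disjoint from all of them and we add it to the list of caps. This is the place where $\zeta>0$ is used.

For $s_1>0$ small and then $A$ large, the function

$$\Phi=\tfrac14|x|^2+\sum_i\psi\big(A(l_i+s_1)-\tfrac14|x|^2\big)$$

has at most one nonzero term in the sum at each point of $\overline O$. It equals $|x|^2/4$ on a disc $B_{2\rho_0}$, and is affine in a neighbourhood of each cap. By (9) and (10), $-\mu(\nabla\Phi,0)$ is tame with constant weights, uniformly in $\mu\le1$.

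**Step 2: nesting the tilts.** By Lemma 1, $R^b(0)^TR_0$ is the frame of $\mathcal I[\mathcal P]$ for an exact linear map $\mathcal P$. By (6), we can write $\mathcal P=T_{\xi_1}\cdots T_{\xi_5}0$, with four of the factors forming a commutator. Put $L=1+\sum|\xi_i|$. Fix $\kappa$, and let

$$n=\Big\lfloor\frac{\gamma|\log\varepsilon|}{6L|\log\kappa|}\Big\rfloor,\qquad\rho_j=\rho_0(\kappa^2/8)^j.$$

For $i=1,\dots,5$ in turn, take $\lfloor n|\xi_i|/|\xi|\rfloor$ copies of the map of Lemma 3, rotated so that $\xi$ points along $\xi_i$. There are $J\le Ln$ copies in all. Scale the $j$-th copy with $t=1/n$ and $\rho=\rho_{j-1}/8$, and call it $P^{(j)}$. It equals $P_{\mu/n^2}$ near $|x|=\rho_{j-1}$, and $M_jP_{\mu/n^2}$ near $|x|=\rho_j$, where $M_j$ is a motion. Define

$$P=\begin{cases}-n^{-2}\mu\,(\nabla\Phi,0)&\text{for }|x|\ge\rho_0,\\ M_1\cdots M_{j-1}P^{(j)}&\text{for }\rho_j\le|x|\le\rho_{j-1},\\ M_1\cdots M_J\big(-n^{-2}\mu\,\nabla\max_{\rho_J^2/64}(0,\tfrac14|x|^2-\tfrac1{16}\rho_J^2),\ 0\big)&\text{for }|x|\le\rho_J.\end{cases}$$

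This map is smooth. It is exact and affine for $|x|\le\rho_J/4$, and $\rho_J\ge\rho_0\varepsilon^{\gamma/2}$. Its linear part there tends to $\mathcal P$ as $\varepsilon\to0$, because the terms $\omega x^\perp$ add up to $O(1/n)$.

In the outer and inner regions take $a=1/n$, with $d=\rho_0/2$ and $d=\rho_J/2$ respectively. Then $P$ is tame. For small $\varepsilon$, its tameness and Lipschitz constants are bounded independently of $\kappa$. Moreover

$$\mathcal M\le C\Big(\frac{\kappa^\alpha}n+\frac1{n^2}\Big),\qquad\int_O|\nabla^2v|^2\le\frac{C(\kappa)}n.$$

Apply Proposition 1 with $p=2-1/|\log\varepsilon|$. Since $n^{2-p}\to1$,

$$\limsup_{\varepsilon\to0}\int_{O'}|\nabla^2v^*|^p\le C\kappa^\alpha\lim_{\varepsilon\to0}\frac{|\log\varepsilon|}{n}\le C\kappa^\alpha|\log\kappa|.$$

We now let $\kappa\to0$ slowly enough with $\varepsilon$, so that this integral tends to zero.

**Step 3: back to immersions.** Subtract $P^*(0)$ from $P^*$. The maps $P^*$ are equi-Lipschitz and constant near each cap, and $\nabla^2P^*\to0$ in $L^1(O')$ by (5). So they tend to zero uniformly on $O'$.

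Hence $\Theta=\mathcal I[P^*]-\mathrm{id}$ is defined on $O''$, is constant on each cap, and tends to zero uniformly. It is affine on $B_{\rho_J/4}$, and $\int_{O''}|\nabla^2\Theta|^p\to0$ by Lemma 1. The map

$$\hat y=y+R^b(0)\Theta$$

equals $y(0)+R^b(0)\mathcal I[P^*]$ on $F$ and is a translate of $y$ on each cap. It is therefore an isometric immersion, and its frame at $0$ tends to $R_0$. After adding a constant that tends to zero, it is the identity for $x_1>(\zeta_1+\zeta)/2$.

**Step 4: mollification.** Let $y^\varepsilon=\hat y*\varphi_\varepsilon$, with a standard radial mollifier. For a map $f$, let $o_f(x)$ be the root mean square oscillation of $\nabla f$ on $B(x,\varepsilon)$. As in [7], $-S^\varepsilon$ is the local covariance of $\nabla\hat y$. Therefore

$$|S^\varepsilon|\le C(o_y+o_\Theta)^2,\qquad\varepsilon|\nabla^2(f*\varphi_\varepsilon)|\le C\,o_f.$$

The Sobolev–Poincaré inequality gives $\sup o_y\to0$ and $\int o_y^2\le C\varepsilon^2$. Since $\varepsilon^{p-2}$ is bounded, it also gives

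$$\sup o_\Theta^p+\varepsilon^{-2}\int o_\Theta^p\le C\varepsilon^{p-2}\int_{O''}|\nabla^2\Theta|^p\to0.$$

In particular $\int o_\Theta^2=o(\varepsilon^2)$. These estimates prove (2). Mollification leaves affine maps unchanged, so the other assertions hold as well. ∎

## 7 The recovery sequences and proof of Corollary 1

Let $z\in\mathcal Z$. By density we may assume that $R$ is smooth and constant near $0$, without changing $R(0)$ or $y^a(0)$.

- If $\zeta>0$, take $y^\varepsilon$ from Theorem 2, with $R_0=R(0)$ and with $\gamma/2$ in place of $\gamma$.
- If $\zeta<0$, dilate $y^b$ slightly about $0$, mollify as in Step 4 with $\Theta=0$, and take a diagonal sequence. This gives (2), with $y^\varepsilon$ equal to the identity for $x_1>\zeta$.

In both cases $y^\varepsilon$ is rigid on $r\omega^a$, with rotation tending to $R(0)$.

Let $n^\varepsilon$ be the unit normal of $y^\varepsilon$, let $b\in C_c^\infty(\omega^b\setminus\{0\};\mathbb R^3)$, and put $t=x_3+\varepsilon/2$. In the plate, set

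$$Y^\varepsilon=y^\varepsilon+t\,n^\varepsilon+\tfrac12t^2b-\tfrac\varepsilon2e_3.$$

This map satisfies the clamping condition. Let $R^\varepsilon$ be the rotation nearest to $(\nabla y^\varepsilon|n^\varepsilon)$. By (2), $(R^\varepsilon)^T\nabla Y^\varepsilon-I$ tends to zero uniformly. After rescaling and division by $\varepsilon$, it tends to $(x_3+\frac12)(R^b)^T(\nabla n|b)$ in $L^2(\Omega^b)$.

In the beam, take a smooth $\varphi$ vanishing near $x_3=0$, and set

$$Y^\varepsilon(rx',x_3)=y^a(x_3)+rR(x_3)x'+r^2R(x_3)\varphi(x).$$

Both traces on $J^\varepsilon$ are rigid. We make them agree by composing the deformation of the beam with a rigid motion, which tends to the identity. Then $Y^\varepsilon\to z$, and Taylor's formula gives

$$\mathcal E^\varepsilon(Y^\varepsilon)\to\frac12\int_{\Omega^a}Q_3^a(\partial_1\varphi|\partial_2\varphi|R^TR'x')+\frac q{24}\int_{\omega^b}Q_3^b\big((R^b)^T(\nabla n|b)\big).$$

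The infimum of the right-hand side over $\varphi$ and $b$ is $\mathcal E(z)$. A diagonal argument completes the proof of Theorem 1.

For Corollary 1, the clamping, Poincaré's inequality and the estimates of Section 4.1 give $|\mathcal L^\varepsilon(Y)|\le C(1+\mathcal E^\varepsilon(Y)^{1/2})$. Comparison with the identity shows that almost minimizers have bounded energy. Since $\mathcal L^\varepsilon(Y^\varepsilon)\to\mathcal L(z)$ whenever $Y^\varepsilon\to z$, the corollary follows from the two parts of Theorem 1. ∎

## 8 Appendix: proof of Proposition 1

We use the following form of Whitney's covering lemma. Let $\ell\ge0$ be $1$-Lipschitz and let $\eta\le1/10$. Then $\{\ell>0\}$ has a locally finite covering by discs $B_i=B(x_i,\eta\ell(x_i))$ that splits into $N_0$ families of disjoint discs, where $N_0$ is absolute. There are $\chi_i\in C_c^\infty(B_i)$ with $\sum\chi_i^2=1$ and $|\nabla^j\chi_i|\le C(\eta\ell)^{-j}$. We set

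$$m=4N_0+1,\qquad\beta=1/(10m).$$

### 8.1 From tame maps to gauges

A *gauge* for a Lipschitz map $P$ on an open set $O$ is a $1$-Lipschitz function $\ell\ge0$, vanishing outside $O$, with two properties. First, $D=0$ a.e. on $\{\ell=0\}$. Second, on $U=\{\ell>0\}$ the map $P$ is smooth, $D>0$, and

$$\ell\,|\nabla^2v|\le\lambda,\qquad\ell\,|\nabla D|\le\lambda^2.$$

The *density* of the gauge is $G=(\Lambda/\lambda)^m\lambda/\ell$. All our modifications $P'$ of $P$ will equal $P$ outside $U$ and satisfy

$$|\nabla(v'-v)|\le C\Lambda,\qquad\|\nabla u'\|_\infty\le\|\nabla u\|_\infty+C\|\Lambda\|_\infty\big(\|\Lambda\|_\infty+\|\nabla v\|_\infty\big).\tag{19}$$

**Lemma 4.** *Let $P$ be $K$-tame on $O$, with $d\le\operatorname{dist}(\cdot,\partial O)$. There is a modification $P'$ satisfying (19), with a gauge $\ell'\le d$ that is positive exactly on $U$. Moreover $\nabla(v'-v)$ is locally Lipschitz in $O$, $\Lambda'\le C\Lambda$, and*

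$$G'+|\nabla^2(v'-v)|\le C\big(|\nabla^2v|+a^{3/4}\lambda^{1/4}/d\big)\quad\text{on }U.$$

*The constants depend only on $K$.*

*Proof.* Replace $a$ and $d$ by comparable smooth weights with $|\nabla^ja|\le Cad^{-j}$ and $|\nabla^jd|\le Cd^{1-j}$. With $L\ge1$ to be chosen, put

$$\mathcal T=\operatorname{tr}D,\qquad k=\Delta v,\qquad k_0=L\frac ad\Big(\frac{\mathcal T}{a^2}\Big)^{1/6},\qquad H=(k^2+k_0^2)^{1/2},\qquad w=\frac{\mathcal Tk}{H^2},$$

and $P'=(u-w\nabla v,\ v+w)$. By scaling, we may estimate at a point where $a=d=1$.

By (T1), $\lambda^2\le\mathcal T\le C\lambda^{2-\beta}$ and $|\nabla^j\mathcal T|\le C\lambda^{-\beta}\mathcal T$. Also $H\ge L\lambda^{1/3}$. With (T2), this gives for $j\le2$

$$|\nabla^jw|\le C\lambda^{-j/3}\,\mathcal T/H\le CL^{-1}\lambda^{(5-j)/3-\beta},$$

where $C$ does not depend on $L$. This yields (19) and the claims on $v'-v=w$.

By (T3), $\nabla^2v=k\,e^\perp\otimes e^\perp+O(\lambda)$. By (4), the new defect $D'$ differs from

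$$D''=D+2\mathcal T(k/H)^2\,e^\perp\otimes e^\perp$$

by at most $CL^{-1}\lambda^{8/3-2\beta}$. Fix $L$ so that this is at most $\lambda^2/2$. Since $\det D''=\det D+2\mathcal T(k/H)^2De\cdot e$, condition (T3) gives

$$\Lambda'^2\asymp\mathcal T,\qquad\lambda'^2\asymp\lambda^2+\mathcal T(k/H)^2.$$

Furthermore $|\nabla^2v'|\le CH$, $|\nabla D'|\le C\lambda^{5/3-\beta}$ and $|\nabla H|\le C$. Hence $|\nabla\lambda'|\le CH$ and $\lambda'|\nabla H|\le CH^2$. It follows that $\ell'=c\lambda'/H$, which tends to zero at $\partial U$, is a gauge for small $c$.

Finally $G'=c^{-1}(\Lambda'/\lambda')^mH$. If $|k|\ge k_0$, then $\Lambda'\le C\lambda'$ and $G'\le C|k|$. Otherwise $G'\le C\lambda^{-m\beta/2+(2-\beta)/6}\le C\lambda^{1/4}$. ∎

### 8.2 The acute triangulations

Graded acute meshes are well known; see [1]. We include a short construction for the form we need.

**Lemma 5.** *Let $h\ge0$ be compactly supported, with a sufficiently small Lipschitz constant. Then $\{h>0\}$ has a locally finite triangulation whose sides are comparable to $h$ and whose angles lie between $29^\circ$ and $89^\circ$.*

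*Proof.* Start from a coarse equilateral lattice. Divide a triangle of side $s$ into four whenever $h<s$ at its three vertices, and repeat. On a final triangle of side $s$, $h$ lies between $0.9s$ and $2.2s$. So the sides of touching triangles differ at most by a factor of two.

A final triangle has at most one side with a hanging midpoint, for otherwise it would have been divided. If it has one, then $h$ is close to $s$ on it. Thus such triangles of different sizes are far apart. Join each hanging midpoint to the opposite vertex, and move it by $s/100$ away from that vertex. The two right angles become less than $89^\circ$, and the other angles change by less than $5^\circ$. The angles of $30^\circ$ do not change. ∎

### 8.3 One generation

Let $O$ be bounded and convex, and let $\varpi=\operatorname{dist}(\cdot,\partial O)^2$. For a map with a gauge, put $M=\int_U\varpi G^p$.

**Lemma 6.** *A map $P$ with a gauge $\ell$ has a modification $P'$ satisfying (19), with a gauge $\ell'$, such that*

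$$\ell'\le\frac\ell2,\qquad\Lambda'\le\frac\Lambda2,\qquad M'\le\frac M2,\qquad\int_U\varpi|\nabla^2(v'-v)|^p\le\frac{CM}{2-p}.$$

*Here $v'\in W^{2,p}_{\rm loc}(U)$ and the constants are absolute. Moreover $|P'-P|\le C(\operatorname{Lip}P)\,\ell$.*

*Proof.* We choose small absolute constants in this order: $c_1$, $c_0$, then $\delta$ and $\theta$, then $\eta$, and last $\kappa$. Constants written $C$ or $O(\cdot)$ do not depend on $\eta$ or $\kappa$. Put $a=\lambda/2$.

**Step 1: an almost isotropic defect.** At the centre of each Whitney disc, write $D-a^2I$ as a sum of two matrices $s^2e\otimes e$ with $|e|=1$. We remove these in $2N_0$ rounds, treating one matrix in each disc of one family per round. In round $j$ we apply (4) with

$$w=\frac{\sqrt2\,s\chi_i}{\omega_j}\sin(\omega_je\cdot x),\qquad z=-\frac{s^2\chi_i^2}{4\omega_j}\sin(2\omega_je\cdot x)\,e,\qquad\omega_j=\frac{(C_\eta\Lambda^2/\lambda^2)^j}{\ell}(x_i).$$

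This subtracts $s^2\chi_i^2\,e\otimes e$ from the defect, with an error at most

$$\frac C{\omega_j}\Big(\Lambda\,|\nabla^2v|+\frac{\Lambda^2}{\eta\ell}\Big).$$

Before round $j$ we have $|\nabla^2v|\le C\Lambda\omega_{j-1}$. So the error is at most $\eta\lambda^2$ if $C_\eta$ is large. We obtain $P_1$ with

$$D(P_1)=a^2(I+O(\eta)),\qquad|\nabla^2v_1|\le C_\eta G.$$

**Step 2: interpolation.** Let $h=c_\eta\,\ell\,(\lambda/\Lambda)^m$. For small $c_\eta$, this function is $\eta$-Lipschitz, $h\le\eta\ell$, and $h|\nabla^2v_1|\le\eta a$. Triangulate $U$ by Lemma 5. The functions $a$, $h$, $\varpi$ are nearly constant on each triangle $T$, and

$$\sum_T\varpi\,a^ph^{2-p}\le C_\eta M.\tag{20}$$

Let $\bar P$ be the piecewise affine interpolant of $P_1$, with defect $D_T$ on $T$. For a side vector $e$, $D_Te\cdot e$ is the mean of $D(P_1)e\cdot e$ plus the variance of $\partial_ev_1$ along that side. Hence $D_T=a^2(I+O(\eta))$. The jumps of $\nabla\bar v$ are $O(\eta a)$.

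**Step 3: folding.** On each $T$ we construct a continuous piecewise affine $(z,w)$ with

$$\nabla z+\nabla z^T+\nabla w\otimes\nabla w=D_T':=(1-\sigma)D_T.\tag{21}$$

It vanishes at the vertices and is affine on each half-side. At the midpoint $E$ of a side $e$ shared with $T'$, we prescribe

$$w=\tfrac12(D_T'e\cdot e)^{1/2},\qquad z=\tfrac12w\,\big(\nabla\bar v|_T-\nabla\bar v|_{T'}\big).$$

Then $P_2=(\bar u-w\nabla\bar v+z,\ \bar v+w)$ is continuous and has defect $\sigma D_T$ on $T$.

To solve (21), change coordinates linearly, treating $z$ as a covector, so that $D_T'=I$. The triangle remains uniformly acute. At its circumcentre $Z$, let $z=0$ and let $w$ be the circumradius.

For each side $AB$, normalize further so that $A,B=(\mp1,0)$ and $Z=(0,b)$. Then $w(Z)=R:=\sqrt{1+b^2}$, $w(E)=1$, and $z(E)=(0,\iota)$ with $\iota=O(\eta)$. Insert the point $E'=(0,s)$, with

$$s=\frac{R-1+b\iota}{b(1+\iota^2)/2+R\iota},\qquad w(E')=1-\iota s,\qquad z(E')=\big(0,\ \iota+\tfrac12(1-\iota^2)s\big).$$

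Interpolate affinely on $AEE'$, $AE'Z$ and their mirror images. On every side of these triangles, substitution shows that the increments satisfy $2[z]\cdot[x]+[w]^2=|[x]|^2$. This is equivalent to (21).

For $\iota=0$ we have $s=2b/(R+1)\in(0,b)$, and $\nabla w$ jumps across $AE'$. So for small $\eta$ the refined triangulation has angles bounded below and sides comparable to $h$. At each old vertex $A$, we *mark* one edge $AE'$. Across it, $\nabla v_2$ jumps by at least $ca$.

From now on, "edge" refers to the refined triangulation. Each local construction is made after a scaling that sets $a=h=1$ at its centre, and after a tilt that makes $|\nabla v_2|\le C$. Neighbouring normalizations differ by factors $1+O(\eta)$.

**Step 4: exact maps on discs.** Centre a disc of radius $c_1$ at each vertex. Cover the rest of each edge by a row of equal discs of radius $R\asymp c_1^2$. Their centres lie on the edge and are $3R/2$ apart, the extreme ones being at distance $R/2$ outside the vertex discs.

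For the disc with centre $A$ and radius $R_A$, put $\pi_A=|x-A|^2-R_A^2$. For small $c_1$ and $c_0$, the enlarged discs $\{\pi_A<4c_0\}$ meet only the edges through their centres, and meet each other only when consecutive. The common chord of two consecutive circles cuts the edge at a *neck point*, at distance at least $c$ from both centres. On the edges, $\min_A\pi_A\le-c$.

On each enlarged disc we want a piecewise affine $z_A$ with

$$\nabla z_A+\nabla z_A^T=\sigma D_T,\qquad z_A=\tfrac\sigma2(x-A)+O(\eta\sigma),$$

the error being measured in $C^1$ on each piece. Start from $\frac\sigma2D_T(x-A)$. Adjacent matrices $D_T$ have the same tangential component, so infinitesimal rotations of size $O(\eta\sigma)$ restore continuity across the old edges. The only obstruction appears on going round an old vertex $A$. There we leave a jump $\omega_A(x-A)^\perp$, with $\omega_A=O(\eta\sigma)$, across the marked edge.

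Along an edge, use coordinates in which it is $[0,L]\times\{0\}$ and $v_2=\phi|x_2|$ up to an affine function. Define two continuous functions $\rho$ and $\jmath$ on $[0,L]$, vanishing at both ends and affine between neck points. At neck points, $\rho=\kappa L$ and $\jmath=0$, with one exception. If the edge is marked and starts at the old vertex $A$, we choose $\jmath$ at its first neck point so that $\frac23\phi^2\jmath'(0)=\omega_A$. Thus $\jmath=O(\eta\sigma)$.

In each disc we use the affine extensions of the pieces of $\rho$ and $\jmath$ at its centre. In the second disc of a marked edge, we add

$$\tfrac23\phi^2\big(-\jmath'x_2,\ \jmath(x_1)\big)\tag{22}$$

to $z_A$ for $x_2>0$. Now $P_2+(z_A,0)$ is exact off the edges. Near each edge it is, up to a motion, the sharp fold $(0,-\frac12\phi^2x_2,\phi|x_2|)$ with (22) added for $x_2>0$.

Fix a smooth odd $g_0$, equal to $\pm1$ near $\pm1$, with $\int_{-1}^1g_0^2=2$. Apply Lemma 2 with

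$$g=\phi g_0,\qquad X=\rho(x_1)\,s+\jmath(x_1)\,g_0(s).$$

Here $\partial_sX\asymp\rho$, because $\sigma\ll\kappa$. By parity, $\int X\,dg=\int Xf\,dg=0$ and $f(1)=0$. Moreover $\int Xg\,dg=\frac23\phi^2\jmath$ and $\int f\,dg=\frac23\phi^2\jmath'$. So outside its strip, $P[X]$ is precisely the sharp fold with (22) added above.

Substituting it along the edges, we obtain an exact Lipschitz map $P_A$ on each enlarged disc. It is smooth except possibly at the centre, and

$$|\nabla^2v_A|\le\frac C{\kappa|x-A|}.\tag{23}$$

**Step 5: gluing.** Let $x_*$ be the neck point of consecutive discs $A,B$. The fields $z_A$ and $z_B$ have the same jump at $x_*$. So

$$b=z_A(x_*)-z_B(x_*)=\tfrac\sigma2(B-A)+O(\eta\sigma)$$

is well defined. Place a neck at $x_*$ with its first axis along $b$, and let $\mathcal N_{AB}$ be its potential multiplied by $|b|$. Then $\mathcal N_{BA}=\mathcal N_{AB}-b\cdot(x-x_*)$.

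On each side of the strip, $P_B-P_A+(b,0)$ is an infinitesimal rotation about $x_*$ of size $O(\eta\sigma)$. With (8), this gives in the neck

$$\big|\nabla^j\big(P_B-P_A+(b,0)\big)\big|\le C(\kappa^2+\eta\sigma\varrho)\,\varrho^{-j}.\tag{24}$$

Define

$$\Phi_A=\max\nolimits_{\delta\sigma}\Big(\sum_B\mathcal N_{AB},\ \frac\sigma4\pi_A\Big),\qquad P^A=P_A-(\nabla\Phi_A,0).$$

On $\bigcup_A\{\pi_A<3c_0\}$ the necks are disjoint, for small $\theta$ and $\eta$. There we use $P^A$ on the side of $A$ of its necks, and pass from $P^A$ to $P^B$ inside the core, with a cut-off at scale $\tau$. We then pass to $P_2$ in the zone $c_0\le\min_A\pi_A\le2c_0$. Call the result $P_3$. We estimate its defect in three regions.

- *The outer zone.* Where $P^A$ is used, $\sum_B\mathcal N_{AB}\le C\theta\sigma$. For small $\theta$ and $\delta$, we thus have $\Phi_A=\sigma\pi_A/4$ in this zone. So $P^A=P_2+O(\eta\sigma)$ with all derivatives, and $D(P_3)\asymp\sigma I$. The same holds beyond the zone.

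- *Where only $P^A$ is used.* Here $D(P_3)=2\nabla^2\Phi_A$. For small $\delta$, the factor $\psi'$ in (10) vanishes in a fixed neighbourhood of the edges. Set $\vartheta=0$ and $\varrho=1$ outside the necks. Then (9)–(11) give, for $j\le2$,
$$D(P_3)\ge c\sigma(\vartheta+\psi')\varrho^{\alpha-1}I,\qquad\varrho^j|\nabla^jD(P_3)|\le C\sigma(\vartheta+\psi')^{1-\beta/2}\varrho^{-1-3\alpha}.\tag{25}$$

- *A core.* Since $x_*$ lies on the common chord, $\frac\sigma4(\pi_A-\pi_B)=b\cdot(x-x_*)+O(\eta\sigma)$. Therefore $\Phi_A-\Phi_B-b\cdot(x-x_*)$ vanishes in a fixed neighbourhood of $x_*$, and is $O(\eta\sigma)$ with its derivatives elsewhere. So $P^B-P^A$ obeys the bound in (24). The gluing changes the defect by at most
$$C(\kappa^2+\eta\sigma\varrho)\varrho^{-1-\alpha}\le C(\kappa^{1-\nu-2\alpha}+\eta)\,\sigma\varrho^{\alpha-1},$$
and each derivative costs a factor $C/\tau$. Thus (25) persists for small $\eta$ and $\kappa$.

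**Step 6: the gain.** In the original variables, use the weights $a$ and

$$d(x)=\min\Big(h(x),\ \inf_{x_*}\big(|x-x_*|+\kappa h(x_*)\big)\Big).$$

By (13) and (25), $P_3$ satisfies (T1) on $U$, and $\Lambda_3^2\le C\kappa^{\nu/2}a^2$.

On $U'=\{D(P_3)\neq0\}\cap U$, the Hessian $\nabla^2v_3$ vanishes except where a strip crosses a neck. There (8) shows that $v_3$ differs from the ruled function $v_A$ or $v_B$ by a term obeying (17). So (T2) holds, and (T3) follows from (12) with $e$ along the ruling. Hence $P_3$ is tame on $U$, with a constant independent of $\kappa$.

Let $(P',\ell')$ be given by Lemma 4, applied to $P_3$ on $U$. Each triangle contains a bounded number of neck points, and each crossing has normalized area $O(\kappa^{2+\alpha})$. Therefore

$$\int_{T\cap U'}G'^p\le C\big(\kappa^\alpha+\kappa^{\nu/16}|\log\kappa|\big)\,a^ph^{2-p}.$$

By (20), a small absolute $\kappa$ gives $M'\le M/2$ and $\Lambda'\le\Lambda/2$. Also $\ell'\le h\le\ell/2$. With $\kappa$ now fixed, (23) and Lemma 4 give

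$$\int_T|\nabla^2v'|^p\le\frac{C\,a^ph^{2-p}}{2-p}.$$

Since $|\nabla^2v|\le G$, summing with (20) proves the integral estimate.

Finally, the bounds (19) and $|P'-P|\le C\ell$ are read from the formulas in every step except Step 2. In that step, $\operatorname{sym}\nabla u_1$ oscillates on $T$ by at most $C\Lambda(\Lambda+\|\nabla v\|_\infty)$. By Korn's inequality in $L^4$ and Morrey's inequality, $\nabla\bar u$ differs from the mean of $\nabla u_1$ on $T$ by at most a constant times that quantity. So the bounds hold there too. ∎

### 8.4 End of the proof

Replace $d$ by $\min(d,\operatorname{dist}(\cdot,\partial O))$ and apply Lemma 4. We get a map $P^0$ with a gauge $\ell_0$ such that

$$\int_U\varpi\big(G_0^2+|\nabla^2(v^0-v)|^2\big)\le C\mathcal M.$$

By Hölder's inequality, $M_0\le C\mathcal M^{p/2}$. Iterating Lemma 6 gives maps $P^n$ with

$$\ell_n\le2^{-n}\ell_0,\qquad\Lambda_n\le2^{-n}\Lambda_0,\qquad M_n\le2^{-n}M_0.$$

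By (19) these maps are equi-Lipschitz. The sequences $P^n$ and $\nabla v^n$ converge in $L^\infty$, and $D(P^n)\to0$ in $L^\infty$. So the limit $P^*$ is exact, and it equals $P$ outside $U$.

The field $f_n=\nabla(v^{n+1}-v^n)$ vanishes a.e. outside $\{\ell_n>0\}$, and $|f_n|/\ell_n\le CG_n$ inside. Multiplying by $\min(1,(j\ell_n-1)_+)$ and letting $j\to\infty$ shows that $f_n\in W^{1,p}(O')$, with

$$\int_{O'}|\nabla f_n|^p\le\frac{C\,2^{-n}M_0}{2-p}.$$

Summing the $L^p$ norms over $n$ proves Proposition 1. ∎

## References

[1] M. Bern, D. Eppstein, J. Gilbert, Provably good mesh generation, *J. Comput. System Sci.* 48 (1994).

[2] D. Blanchard, G. Griso, Asymptotic behavior of a structure made by a plate and a straight rod, arXiv:1107.5283.

[3] D. Blanchard, G. Griso, Junction between a plate and a rod of comparable thickness in nonlinear elasticity. Part II, arXiv:1203.2367.

[4] J. Brandman, R. V. Kohn, H.-M. Nguyen, Energy scaling laws for conically constrained thin elastic sheets, *J. Elasticity* 113 (2013).

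[5] Yu. D. Burago, V. A. Zalgaller, Isometric piecewise linear immersions of two-dimensional manifolds with polyhedral metrics into $\mathbb R^3$, *St. Petersburg Math. J.* 7 (1996).

[6] P. G. Ciarlet, *Plates and Junctions in Elastic Multi-Structures*, Masson, 1990.

[7] S. Conti, C. De Lellis, L. Székelyhidi, $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings, *Abel Symposia* 7, Springer, 2012.

[8] S. Conti, P. Dondl, A logarithmic lower bound for clamped conical sheets, arXiv:2612.00263.

[9] S. Conti, F. Maggi, Confining thin elastic sheets and folding paper, *Arch. Ration. Mech. Anal.* 187 (2008), 1–48.

[10] R. Ferreira, E. Zappale, Bending-torsion moments in thin multi-structures in the context of nonlinear elasticity, arXiv:1712.02598.

[11] G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002), 1461–1506.

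[12] A. Gaudiello, R. Monneau, J. Mossino, F. Murat, A. Sili, Junction of elastic plates and beams, *ESAIM Control Optim. Calc. Var.* 13 (2007), 419–457; preliminary version arXiv:math/0309024.

[13] I. Gruais, Modeling of the junction between a plate and a rod in nonlinear elasticity, *Asymptotic Anal.* 7 (1993).

[14] B. Kirchheim, *Rigidity and Geometry of Microstructures*, Habilitation thesis, Leipzig.

[15] H. Le Dret, *Problèmes variationnels dans les multi-domaines*, Masson, 1991.

[16] M. Lewicka, M. R. Pakzad, Convex integration for the Monge–Ampère equation in two dimensions, *Anal. PDE* 10 (2017), 695–727.

[17] Z. Liu, J. Malý, A strictly convex Sobolev function with null Hessian minors, *Calc. Var. PDE* 55 (2016).

[18] M. G. Mora, S. Müller, Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence, *Calc. Var. PDE* 18 (2003).

[19] S. Müller, H. Olbermann, Conical singularities in thin elastic sheets, *Calc. Var. PDE* 49 (2014).

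[20] S. Müller, M. R. Pakzad, Regularity properties of isometric immersions, *Math. Z.* 251 (2005).

[21] J. Nash, $C^1$ isometric imbeddings, *Ann. of Math.* 60 (1954).

[22] M. R. Pakzad, On the Sobolev space of isometric immersions, *J. Differential Geom.* 66 (2004).

[23] A. V. Pogorelov, *Extrinsic Geometry of Convex Surfaces*, Amer. Math. Soc., 1973.

[24] J. Tambača, I. Velčić, Derivation of the nonlinear bending-torsion model for a junction of elastic rods, arXiv:1102.2649.
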